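# A finite-dimensional proof that representations of torus knot groups extend over concordances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imori proved, using filtered equivariant singular instanton Floer theory, that every $SU(2)$ representation of a torus knot group extends over the complement of any smooth concordance starting at that knot. We give a short proof using simplicial cochains, Poincaré duality and the mod 2 degree of a map between finite-dimensional manifolds. The proof also applies to locally flat concordances and, with one more step, to unitary representations of every rank.

## 1. Introduction

### Previous results

Representations of a knot group in a compact connected Lie group extend over any *ribbon* concordance starting at that knot. This follows from a degree argument of Gerstenhaber and Rothaus [GR]; see Gordon [G] and Daemi–Lidman–Vela-Vick–Wong [DLVW].

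Daemi and Scaduto [DS, Theorem 8] showed that traceless $SU(2)$ representations of the group of the torus knot $T_{p,q}$ extend over *every* smooth concordance. Imori [I] removed the traceless condition. His proof constructs equivariant singular instanton complexes over Novikov rings for rational holonomy parameters. It then uses a connected sum theorem, a computation of Frøyshov invariants and the Chern–Simons filtration. I know of no other proof of his theorem.

### What is new

**Theorem A.** *Let $S\subset S^3\times[0,1]$ be a smooth or locally flat concordance from $T_{p,q}$ to a knot $K$. Every representation of $\pi_1(S^3\setminus T_{p,q})$ in $SU(n)$ or $U(n)$ extends to a representation of $\pi_1((S^3\times[0,1])\setminus S)$ in the same group.*

Imori's theorem is the case of smooth $S$ and the group $SU(2)$. The main contribution here is the proof, which is complete for $n=2$ at the end of §5. It uses no Floer homology, differential equations or index theory, and no result of [DS] or [I].

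To my knowledge the locally flat case and the case $n>2$ are new. So is the following statement, from which we deduce Theorem A.

**Theorem B.** *Let $Y$ be a closed connected oriented 3-manifold with $\pi_1Y=\langle x,y\mid x^p=y^q=1\rangle$, where $p,q\ge1$. Let $W$ be a smooth or topological integral homology cobordism from $Y$ to a 3-manifold $Y'$. Then every representation $\rho:\pi_1Y\to U(n)$ extends to $\pi_1W$.*

### The idea

Representations are the solutions of a system $F(g)=0$, where $g$ assigns a matrix to each edge of a triangulation and $F$ is the curvature on triangles. There are too many equations for a degree argument. On a 4-manifold, however, small values of $F$ are nearly cocycles of square zero. We may therefore discard the equations in a suitable negative definite subspace without creating nearby solutions. On the double of $W$, this leaves exactly as many equations as unknowns. The degree of the resulting system is odd, because a diagonal representation has exactly one diagonal extension.

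The discarding step is modelled on the fact that an anti-self-dual connection of zero topological energy is flat. The same mechanism underlies the virtual cycles of Borisov–Joyce [BJ] and Oh–Thomas [OT], and Lemma 1 is an elementary analogue of the isotropic cone in [OT]. Doubling is also used in [I]. Deducing existence from a count of reducibles goes back to Donaldson [D] and Fintushel–Stern [FS]. The final parity argument is a standard proof of Borsuk's odd mapping theorem.

### Tools

Besides transversality and Poincaré–Lefschetz duality with local coefficients, we use two textbook facts.

* **Semialgebraic sets** [BCR, Theorem 2.4.5 and Proposition 8.1.13]. A semialgebraic set $A\subset\mathbb R^k$ has finitely many components. If $\xi\in\overline A$, there is a real analytic path $c:[0,\varepsilon)\to\mathbb R^k$ with $c(0)=\xi$ and $c(t)\in A$ for $t>0$. This is the *curve selection lemma*.
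* **Degree.** Let $\Psi$ be a smooth map between manifolds of equal dimension, let $O$ be a relatively compact open subset of its domain, and let $\beta\notin\Psi(\partial O)$. There is a degree $\deg(\Psi,O,\beta)\in\mathbb Z/2$, which counts $\Psi^{-1}(\beta)\cap O$ when $\beta$ is a regular value. It is locally constant in $\beta$. It is unchanged by small perturbations of $\Psi$ and by shrinking $O$ around $\Psi^{-1}(\beta)\cap O$.

In the topological category we also use that locally flat surfaces in 4-manifolds have normal bundles [FQ, §9.3], and that compact manifolds have the homotopy type of finite complexes [W].

## 2. Theorem B implies Theorem A

Let $X$ and $X_S$ be the exteriors of $T_{p,q}$ and $S$. The inclusion of either end of $X_S$ is a homology equivalence. In particular $H_1(X)\cong H_1(X_S)\cong\mathbb Z$, so one-dimensional representations extend uniquely. A $U(n)$ extension of an $SU(n)$ representation therefore has determinant one. Taking direct sums, we see that it suffices to extend an irreducible representation $\rho:\pi_1X\to U(n)$.

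We have $\pi_1X=\langle x,y\mid x^p=y^q\rangle$. The central element $\zeta=x^p$ is represented by a simple closed curve in $\partial X$, namely a parallel of the knot on the Heegaard torus. Glue $(S^1\times D^2)\times[0,1]$ to the side $\partial X\times[0,1]$ of $X_S$ so that this curve bounds a disc. By excision, the result $W$ is a homology cobordism. Its incoming end $Y$ has fundamental group $\langle x,y\mid x^p=y^q=1\rangle$. (This is the reducible surgery of [M].)

By Schur's lemma, $\rho(\zeta)$ is a scalar. Since $[\zeta]=\pm pq\neq0$ in $H_1(X_S)$, some character $\psi:\pi_1X_S\to U(1)$ takes this value on $\zeta$. Then $\psi^{-1}\rho$ factors through $\pi_1Y$. Extend it over $W$ by Theorem B, restrict to $X_S$, and multiply by $\psi$. This extends $\rho$. ∎

The rest of the paper proves Theorem B. Fix $\rho$, and put $G=U(n)$ and $\mathfrak g=\mathfrak u(n)$. Give $\mathfrak g$ the inner product $\langle u,v\rangle=-\operatorname{tr}(uv)$, and write $g\cdot u=gug^{-1}$.

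## 3. Connections on a triangulation

### The double

Let $V=W\cup_{Y'}(-W)$. Its boundary consists of two copies $Y_0,Y_1$ of $Y$. It suffices to extend $\rho$ from $Y_0$ to $V$. Since $V$ is a homology cobordism, $H_1(Y_0)\to H_1(V)$ is an isomorphism of finite groups, and $\chi(V,\partial V)=0$.

Let $P$ be the set of representations of $\pi_1Y$ that send $x$ to a conjugate of $\rho(x)$ and $y$ to a conjugate of $\rho(y)$. It is a product of two conjugacy classes. Thus $P$ is a closed connected manifold, and it contains both $\rho$ and a diagonal representation $\rho_0$.

Diagonal representations factor through $H_1$. Hence **$\rho_0$ has exactly one diagonal extension $a$ to $\pi_1V$.** This extension is pulled back from $W$ by the folding map $V\to W$. It is therefore invariant under the reflection of $V$, and it restricts to $\rho_0$ at both ends.

### Connections and curvature

Triangulate $V$. In the topological case, replace $(V,\partial V)$ by a homotopy equivalent finite simplicial pair, keeping the notation. Order the vertices, and choose a relative simplicial 4-cycle $z$ representing the fundamental class.

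Choose a maximal tree containing maximal trees of $Y_0$ and $Y_1$. If $c_i$ is the number of $i$-simplices not in $\partial V$, then
$$e=c_1-c_0-1$$
is the number of edges lying in neither the tree nor $\partial V$.

A *connection* $g$ assigns an element $g_{ij}\in G$ to each edge $i<j$, with $g_{ij}=1$ on the tree. Its holonomy on a triangle $i<j<k$ is
$$\gamma_{ijk}=g_{ij}g_{jk}g_{ik}^{-1}.$$
It is *flat* if all these holonomies equal $1$. By the edge-path presentation of the fundamental group, flat connections are the same as representations of $\pi_1V$. The same holds on $Y_0$ and $Y_1$.

Let $M$ be the set of connections whose restrictions to $Y_0$ and $Y_1$ are flat and lie in $P$. Then
$$M\cong P\times P\times G^e$$
is a closed manifold and a semialgebraic set, and $a\in M$. Let $r:M\to P$ be restriction to $Y_0$.

Let $C$ be the Euclidean space of $\mathfrak g$-valued 2-cochains vanishing on $\partial V$. Define the *curvature*
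$$F:M\to C,\qquad F(g)_{ijk}=\tfrac12\big(\gamma_{ijk}-\gamma_{ijk}^{-1}\big).$$
The group $G$ acts on everything by conjugation, and $r$ and $F$ are equivariant. Near a flat connection,
$$\gamma_{ijk}=1+F_{ijk}+O(|F|^2).\tag{1}$$
In particular, flatness is equivalent there to $F=0$.

For any connection $g$, define a coboundary and a real-valued cup product on $\mathfrak g$-valued cochains. Labelling the vertices of a simplex $0,1,\dots$ in order, set
$$(d_gu)_{0\dots k+1}=g_{01}\cdot u_{1\dots k+1}+\sum_{i=1}^{k+1}(-1)^iu_{0\dots\hat\imath\dots k+1},$$
$$(u\cup_gv)_{0\dots k+l}=\langle u_{0\dots k},\,g_{0k}\cdot v_{k\dots k+l}\rangle .$$
For 2-cochains $u,v$, put $Q_g(u,v)=(u\cup_gv)(z)$.

When $g$ is flat, these are the usual operations with coefficients in the local system $\operatorname{Ad}g$. The restriction of $Q_g$ to the space of cocycles
$$Z_g=\ker d_g\cap C$$
is then the twisted intersection form. It is symmetric and vanishes when either argument is a relative coboundary. By duality, its rank is the rank of the map
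$$H^2(V,\partial V;\operatorname{Ad}g)\to H^2(V;\operatorname{Ad}g).$$

### Small curvature is nearly a cocycle of square zero

**Lemma 1.** *Suppose that $g^\nu\to g^\infty$ in $M$, with $g^\infty$ flat and $F(g^\nu)\ne0$, and that $F(g^\nu)/|F(g^\nu)|\to f$. Then $d_{g^\infty}f=0$ and $Q_{g^\infty}(f,f)=0$.*

*Proof.* Apply curve selection at $(g^\infty,f)$ to the semialgebraic set
$$\{(g,u)\in M\times C:\ |u|=1,\ F(g)=\lambda u\text{ for some }\lambda>0\}.$$
This gives an analytic path $g=g(t)$ in $M$, starting at $g^\infty$, along which
$$F=c\,t^kf+O(t^{k+1}),\qquad \dot F=ck\,t^{k-1}f+O(t^k),\tag{2}$$
for some $c>0$ and $k\geq1$. Put $w_{ij}=\dot g_{ij}g_{ij}^{-1}$. This is a $\mathfrak g$-valued 1-cochain, bounded as $t\to0$. We need three estimates.

First, $(g_{01}\gamma_{123}g_{01}^{-1})\gamma_{013}=\gamma_{012}\gamma_{023}$, since both sides equal $g_{01}g_{12}g_{23}g_{03}^{-1}$. Substituting (1) gives the Bianchi identity
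$$d_gF=O(|F|^2).\tag{3}$$
Dividing by $t^k$ and letting $t\to0$ gives $d_{g^\infty}f=0$.

Second, differentiating the definition of $\gamma$ gives
$$\dot\gamma_{012}\gamma_{012}^{-1}=w_{01}+g_{01}\cdot w_{12}-\gamma_{012}\cdot w_{02}.$$
Hence
$$\dot F=d_gw+O(|F|).\tag{4}$$

Third, let $\delta$ be the ordinary coboundary. Expanding the definitions on a 4-simplex gives
$$\big(d_gw\cup_gF-w\cup_gd_gF-\delta(w\cup_gF)\big)_{01234}
=\big\langle w_{01}+g_{01}\cdot w_{12},\ g_{02}\cdot F_{234}-(g_{01}g_{12})\cdot F_{234}\big\rangle .$$
Since $g_{02}-g_{01}g_{12}=O(|F|)$, the right side is $O(|F|^2)$.

Evaluate this identity on $z$. The term $\delta(w\cup_gF)$ contributes zero, because $\partial z$ lies in $\partial V$, where $F$ vanishes. By (3) and (4), we obtain
$$Q_g(\dot F,F)=O(|F|^2)=O(t^{2k}).$$
By (2), the left side equals $c^2k\,t^{2k-1}Q_{g^\infty}(f,f)+O(t^{2k})$. Therefore $Q_{g^\infty}(f,f)=0$. ∎

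## 4. Discarding the surplus equations

In the system $F(g)=0$, $r(g)=\rho$, the number of equations exceeds the number of unknowns by
$$m=\dim C+\dim P-\dim M=\dim C-\dim P-e\dim\mathfrak g .$$
For flat $g\in M$, let $b^+(g)$ and $b^-(g)$ be the positive and negative indices of $Q_g$ on $Z_g$. Put
$$m^\pm(g)=\dim C-\dim Z_g+b^\pm(g).$$

**Lemma 2.** *For every flat $g\in M$ we have $m^+(g)+m^-(g)=2m$. Moreover, $m^+(a)=m^-(a)=m$.*

*Proof.* Take cohomology with coefficients in $\operatorname{Ad}g$, and write $h^i=\dim H^i$. Put
$$\ell=\dim\mathfrak g,\qquad s=h^2(V,\partial V)-h^1(V,\partial V).$$
We have $h^0(V,\partial V)=0$. The Euler characteristic of the truncated relative cochain complex $C^0\to C^1\to Z_g$ gives
$$\dim Z_g=\ell(c_1-c_0)+s=\ell(e+1)+s.\tag{5}$$

Duality gives $h^3(V,\partial V)=h^1(V)$ and $h^4(V,\partial V)=h^0(V)$. Since $\chi(V,\partial V)=0$, it follows that
$$h^1(V)-h^0(V)=s.$$

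Next consider an end of $V$, with representation $\rho'\in P$. A crossed homomorphism $\pi_1Y\to\mathfrak g$ is specified by independent values at $x$ and $y$. With $A=\operatorname{Ad}\rho'(x)$, the allowed values at $x$ form the space
$$\ker(1+A+\dots+A^{p-1})=\operatorname{im}(A-1).$$
This is the tangent space to the conjugacy class of $\rho'(x)$. The same holds for $y$, so the crossed homomorphisms form $T_{\rho'}P$. The principal ones form a space of dimension $\ell-h^0(Y)$. Adding over the two ends gives
$$h^1(\partial V)-h^0(\partial V)=2(\dim P-\ell).$$

Finally, consider the exact sequence
$$0\to H^0(V)\to H^0(\partial V)\to H^1(V,\partial V)\to H^1(V)\to H^1(\partial V)\to H^2(V,\partial V)\to H^2(V).$$
Its last map has rank $b^++b^-$. Hence
$$b^++b^-=2s-2(\dim P-\ell).\tag{6}$$
Equations (5) and (6) give $m^++m^-=2(\dim C-\dim P-e\ell)=2m$.

The reflection of $V$ reverses orientation and preserves the local system $\operatorname{Ad}a$. So $b^+(a)=b^-(a)$, which proves the last assertion. ∎

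Let $R$ be the component containing $a$ of the set of flat connections in $M$. It is compact. It is $G$-invariant because $G$ is connected. It is open among flat connections because these form a semialgebraic set.

**Proposition 3.** *There are an invariant open neighbourhood $U$ of $R$ in $M$ and a smooth $G$-invariant subbundle $N\subset U\times C$ of rank $m$ such that, for $g\in U$,*
$$F(g)\in N_g\iff g\in R.$$
*Moreover, $Q_a$ is negative definite on $N_a\cap Z_a$.*

*Proof.* For $g\in M$ and $\tau>0$, consider the quadratic form on $C$ given by
$$\Theta_{g,\tau}(u)=Q_g(u,u)-\tau|d_gu|^2 .$$

*Step 1: its negative index is $m$ along $R$, for large $\tau$.* Let $g$ be flat. A negative definite subspace for $\Theta_{g,\tau}$ meets $Z_g$ in dimension at most $b^-(g)$. So the negative index of $\Theta_{g,\tau}$ is at most $m^-(g)$.

This bound is attained for large $\tau$. To see this, let $L$ be the sum of a maximal $Q_g$-negative definite subspace of $Z_g$ and a complement of $Z_g$ in $C$. Then $\dim L=m^-(g)$. The open sets $\{\Theta_{g,\tau}<0\}$ increase with $\tau$ and cover the unit sphere of $L$. By compactness, one of them contains that sphere.

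For this $\tau$ and all larger ones, $\Theta_{g',\tau}$ is negative definite on $L$ for all $g'$ in a neighbourhood of $g$. Thus $m^-(g')\geq m^-(g)$ for flat $g'$ near $g$. Replacing $Q$ by $-Q$ gives $m^+(g')\ge m^+(g)$.

By Lemma 2 the sum $m^++m^-$ is constant, so both terms are locally constant. They therefore equal $m$ throughout $R$. Since $R$ is compact, we can fix one $\tau$ such that $\Theta_g:=\Theta_{g,\tau}$ has negative index exactly $m$ for every $g\in R$.

*Step 2: the bundle.* Let $\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the eigenvalues of the symmetric operator representing $\Theta_g$. On $R$ we have $\lambda_m<0\le\lambda_{m+1}$. Thus $\lambda_m<\lambda_{m+1}$ on an invariant neighbourhood $U$ of $R$. The eigenvectors for the lowest $m$ eigenvalues span a smooth invariant subbundle $N$ over $U$. (If $m=0$ or $m=\dim C$, take $N_g=0$ or $N_g=C$.)

For $g\in R$, the form $\Theta_g$ is negative definite on $N_g$. This gives the last assertion of the proposition.

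*Step 3: no new solutions.* If $g\in R$, then $F(g)=0\in N_g$. Suppose the converse fails in every neighbourhood of $R$. Then there are $g^\nu\notin R$ converging to some $g\in R$, with $F(g^\nu)\in N_{g^\nu}$.

For large $\nu$, the connection $g^\nu$ is not flat, so $F(g^\nu)\ne0$ by (1). A subsequence of $F(g^\nu)/|F(g^\nu)|$ converges to a unit vector $f\in N_g$. Then $\Theta_g(f)<0$, whereas Lemma 1 gives $\Theta_g(f)=0$. This is a contradiction.

So the converse holds after shrinking $U$. We can keep $U$ invariant because $G$ is compact. ∎

## 5. The degree

On the total space of $N$, define the equivariant map
$$\Psi:N\to C\times P,\qquad\Psi(g,v)=\big(F(g)-v,\ r(g)\big).$$
The source and target have the same dimension, by the definition of $m$. By Proposition 3,
$$\Psi^{-1}(\{0\}\times P)=R\times\{0\}.$$
Theorem B will therefore follow once we show that $(0,\rho)$ is in the image of $\Psi$.

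Choose a relatively compact invariant open neighbourhood $O$ of $R\times\{0\}$ in $N$. The connected set $\{0\}\times P$ misses $\Psi(\partial O)$, so the degree is constant along it. Put $\alpha=(a,0)$ and $\beta=\Psi(\alpha)=(0,\rho_0)$. It suffices to prove
$$\deg(\Psi,O,\beta)=1.\tag{7}$$

Let $D\subset G$ be the group of diagonal matrices with entries $\pm1$. A matrix commutes with $D$ exactly when it is diagonal. Since $a$ is the unique diagonal extension of $\rho_0$, **$\alpha$ is the only $D$-fixed point of $\Psi^{-1}(\beta)$.** Write
$$\mathcal A=T_\alpha N=T_aM\oplus N_a,\qquad \mathcal B=T_\beta(C\times P)=C\oplus T_{\rho_0}P .$$

**Lemma 4.** *The $D$-modules $\mathcal A$ and $\mathcal B$ are isomorphic. The derivative $d\Psi_\alpha$ restricts to an isomorphism $\mathcal A^D\to\mathcal B^D$ of fixed subspaces.*

*Proof.* The isotypic summands of $\mathfrak g$ under $D$ are the diagonal subalgebra $\mathfrak t$ and, for each $i<j$, the plane of matrices supported in positions $(i,j)$ and $(j,i)$. Each summand $\mathfrak s$ is preserved by $\operatorname{Ad}a$. The cochain complex at $a$ and the form $Q_a$ split accordingly, as do $T_aM$, $T_{\rho_0}P$ and $N_a$. Denote the corresponding parts by a subscript $\mathfrak s$.

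The proof of Lemma 2 applies to the orthogonal local system $\mathfrak s$, with $\ell=\dim\mathfrak s$ and with $\dim(T_{\rho_0}P)_{\mathfrak s}$ in place of $\dim P$. The reflection preserves this local system too. We get
$$\dim C_{\mathfrak s}-\dim (Z_a)_{\mathfrak s}+b^-_{\mathfrak s}(a)=\dim\mathcal B_{\mathfrak s}-\dim(T_aM)_{\mathfrak s}.$$
The left side is at least $\dim(N_a)_{\mathfrak s}$, because $Q_a$ is negative definite on $N_a\cap Z_a$. Thus $\dim\mathcal A_{\mathfrak s}\le\dim\mathcal B_{\mathfrak s}$ for every $\mathfrak s$. Since $\dim\mathcal A=\dim\mathcal B$, all these inequalities are equalities.

It remains to prove injectivity on $\mathcal A^D=\mathcal A_{\mathfrak t}$. The space $T_{\rho_0}P$ has no $\mathfrak t$-part, since $\operatorname{Ad}\rho_0$ is trivial on $\mathfrak t$. So an element of $\mathcal A^D$ is a pair $(w,v)$, where $v\in (N_a)_{\mathfrak t}$ and $w$ is a $\mathfrak t$-valued 1-cochain vanishing on $\partial V$ and on the tree. By the computation of (4), its image is $(\delta w-v,0)$.

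If this image vanishes, then $v=\delta w$ is a relative coboundary. So $v\in N_a\cap Z_a$ and $Q_a(v,v)=0$, which forces $v=0$. Then $w$ is a cocycle vanishing on a maximal tree, that is, a homomorphism $\pi_1V\to\mathfrak t$. Since $H_1(V)$ is finite, $w=0$. ∎

### Making the fixed solution nondegenerate

Use exponential maps of invariant metrics to identify neighbourhoods of $\alpha$ and $\beta$ equivariantly with neighbourhoods of $0$ in $\mathcal A$ and $\mathcal B$. Shrink $O$ to a $D$-invariant neighbourhood of $\Psi^{-1}(\beta)$ whose closure maps into the second chart. We are now counting zeros of an equivariant map $\overline O\to\mathcal B$.

By Lemma 4, there is an equivariant linear map $J:\mathcal A\to\mathcal B$ that vanishes on $\mathcal A^D$ and is an isomorphism on every other isotypic summand. Then $d\Psi_\alpha+\varepsilon J$ is invertible for all small $\varepsilon\neq0$.

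In the chart at $\alpha$, add to $\Psi$ the map $\varepsilon J$ multiplied by an invariant cutoff function equal to $1$ near $\alpha$. Call the result $\Psi'$. It has the same degree as $\Psi$ and agrees with $\Psi$ on the fixed set of $D$.

The point $\alpha$ is a nondegenerate zero of $\Psi'$, so it contributes $1$ to the degree. The remaining zeros form a compact invariant set $\Sigma\subset O$ containing no $D$-fixed point. To prove (7), we show that $\Sigma$ contributes $0$.

### End of the proof for $n=2$

Scalars act trivially, so $D$ acts through a single involution, conjugation by $\operatorname{diag}(1,-1)$. This involution acts freely near $\Sigma$. There an equivariant map to $\mathcal B$ is a section of a vector bundle over the quotient manifold.

By ordinary transversality for that section, a small equivariant perturbation supported near $\Sigma$ makes all zeros nondegenerate. The zeros other than $\alpha$ then occur in pairs. This proves (7), and hence Theorems B and A for $n=2$. In particular it proves Imori's theorem. ∎

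## 6. Higher rank

Only the last step changes. We use Borel equivariant cohomology with $\mathbb F_2$ coefficients, and the following case of the localization theorem [AP, §3.1]:

> If $D=(\mathbb Z/2)^n$ acts smoothly on a compact manifold $\Omega$ with no point fixed by all of $D$, then $H_D^*(\Omega,\partial\Omega)$ is a torsion module over $H^*(BD)=\mathbb F_2[t_1,\dots,t_n]$.

Choose a compact invariant codimension-zero submanifold $\Omega\subset O$ that contains $\Sigma$ in its interior and has no $D$-fixed point. Let $k=\dim\mathcal B$, and let $\theta\in H^k_D(\mathcal B,\mathcal B\setminus0)$ be the equivariant Thom class. Integration over the fibre gives an $H^*(BD)$-linear map
$$\textstyle\int_\Omega:\ H_D^*(\Omega,\partial\Omega)\to H^{*-k}(BD).$$
Restricting to one fibre shows that $\int_\Omega\Psi'^*\theta\in H^0(BD)=\mathbb F_2$ is the contribution of $\Sigma$ to the degree. But $\int_\Omega$ maps a torsion module to a torsion-free module, so it is zero. This proves (7), and hence Theorems B and A, for every $n$. ∎

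**Corollary.** *For every locally flat concordance $S$ starting at $T_{p,q}$, the homomorphism*
$$\pi_1(S^3\setminus T_{p,q})\to\pi_1\big((S^3\times[0,1])\setminus S\big)$$
*is injective.*

*Proof.* We follow Gordon's argument for ribbon concordances [G]. A torus knot group is a semidirect product of a finitely generated free group with $\mathbb Z$, so it is residually finite. Each nontrivial element therefore survives in some finite-dimensional unitary representation. That representation extends by Theorem A. ∎
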